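# Sort and deal: a short proof of three-way partitioning and chromatic number under the asymptotic rank conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund, Curticapean, Husfeldt, Kaski and Pratt proved that the asymptotic rank conjecture implies a nearly optimal deterministic algorithm for bounded three-way partitioning. We give a short proof whose only combinatorial step is to sort a deck of cards and deal it. We also reprove their application to chromatic number with two cases instead of five, without any 3- or 4-colouring algorithm, and with base 1.99975 instead of 1.99982. Both underlying reductions are unconditional.

## 1. Results and earlier work

A family of subsets of $[n]$ is *$\nu$-bounded* if its members have at most $\nu n$ elements. In *three-way partitioning* we are given families $\mathcal F_1,\mathcal F_2,\mathcal F_3$ and ask whether $[n]=A_1\sqcup A_2\sqcup A_3$ for some $A_i\in\mathcal F_i$.

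A *tensor* is a trilinear form $T$. Its rank $R(T)$ is the least number of products of three linear forms, one in each argument, that sum to $T$. We write $T^{\otimes q}$ for its Kronecker power. The *asymptotic rank conjecture* over a field (ARC; see [11] and [1]) says that
$$\lim_{q\to\infty}R(T^{\otimes q})^{1/q}\le d$$
for every $d\times d\times d$ tensor $T$ over that field.

The main theorem of [1] is the following.

**Theorem 1.** *Assume ARC over some field of characteristic zero. For all constants $\frac13\le\nu<\frac12$ and $\varepsilon>0$, three-way partitioning for $\nu$-bounded families can be solved deterministically in time $O\big(\binom n{\lfloor\nu n\rfloor}^{1+\varepsilon}\big)$.*

Our algorithm also counts the solutions. We prove the other two theorems of [1] as well, the first with a slightly better base.

**Theorem 2.** *Under the same assumption:*

*(a) The chromatic number of an $n$-vertex graph can be computed deterministically in time $O(1.99975^n)$.*

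*(b) For each $\delta<\frac14$ there is $\varepsilon>0$ such that set cover for $\delta$-bounded families can be solved deterministically in time $O((2-\varepsilon)^n)$.*

### Earlier proofs

Björklund and Kaski [4] and Pratt [9] connected ARC to three-way partitioning. Their algorithms are randomized and treat $\nu$ near or equal to $\frac13$. As in the later proofs, the task is to split the universe into pieces of constant size on which an unknown solution is evenly spread. I know of two earlier deterministic methods.

- **Hashing.** The proof in [1] uses pairwise independent hash functions and Chebyshev's inequality. It enumerates a set of exceptional pieces and handles them by brute force. It uses a direct sum of tensors to accommodate pieces of unequal size.
- **Steinitz balancing.** Björklund, Kaski, Koana and Nederlof [5] give an exact decomposition when the three parts have equal size. They cut the universe into cells and enumerate the intersection sizes of the solution with each cell. They then group the cells using the Steinitz lemma on rearranging vector sums, and find the grouping by dynamic programming. Vrana's recent generalization [12] also uses Steinitz balancing.

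For chromatic number, the classical bound is $2^n\operatorname{poly}(n)$ [3]. The conditional bound $O(1.99982^n)$ in [1] has five cases and calls specialized 3- and 4-colouring algorithms. Pratt and, independently, Zamir recently gave unconditional randomized $O((2-\varepsilon_k)^n)$ algorithms for each fixed number $k$ of colours (see [10]). These do not give Theorem 2(a).

### Status of the hypothesis

According to [7, §1.3], a 2026 manuscript of OpenAI gives a counterexample to ARC, and Liu proves a lower bound of $2^{3a-O(\log a)}$ on the asymptotic rank of the tensor of partitions of $[3a]$ into three $a$-sets. I have not checked these manuscripts and use neither.

A refutation in characteristic zero makes Theorems 1 and 2 vacuously true. That argument, however, places all the work in the refutation and supplies no reduction. Here we prove the implications directly, from two statements that do not mention ARC. No unconditional speedup is claimed.

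### What is new

For functions $f_i$ on the subsets of $[n]$ of size at most $\nu n$, define the tensor
$$P_{n,\nu}(f_1,f_2,f_3)=\sum_{\substack{A_1\sqcup A_2\sqcup A_3=[n]\\ |A_1|,|A_2|,|A_3|\le\nu n}}f_1(A_1)f_2(A_2)f_3(A_3).$$

**Proposition A.** *Let $\nu>0$, let $b\ge4$ and $s\ge1$ be integers, and put $m=b^4$ and $n=ms$. Then $P_{n,\nu}$ is a sum of at most $b^{2n/b}$ tensors, each obtained explicitly from $(P_{m,\nu+1/b})^{\otimes s}$ by setting some variables to zero and renaming the others.*

We take the enumeration of intersection sizes from [5]. The new observation is that it makes any balancing theorem unnecessary. There are only constantly many kinds of cell, so ordinary round-robin dealing spreads each kind evenly. This removes the Steinitz lemma and its dynamic program, and it handles unequal parts directly. The imbalance is $b^3$ instead of the $O(b)$ in [5], which only affects the constant $m$.

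**Proposition B.** *Chromatic number reduces deterministically, in time $O(1.99975^n)$, to $O(n^3)$ instances of three-way partitioning for $0.492$-bounded families on $[n]$.*

One case in [1] handles colourings in which two classes together cover slightly *more* than half of the vertices. We lower this threshold to slightly *less* than half. Three of the five cases then disappear.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives the applications.

**Notation.** $O^*$ hides factors polynomial in $n$, and $H$ is the binary entropy. For fixed $0<\nu\le\frac12$ we use the standard estimates
$$\sum_{j\le\nu n}\binom nj\le2^{H(\nu)n},\qquad \binom n{\lfloor\nu n\rfloor}=2^{H(\nu)n-O(\log n)}.$$

## 2. Sort and deal: proof of Proposition A

Cut $[n]$ into $n/b=b^3s$ *cells* of size $b$. A *type* is a triple $t=(t_1,t_2,t_3)$ of nonnegative integers with sum $b$. There are $\binom{b+2}2\le b^2$ types. A *pattern* $p$ assigns a type $p(Q)$ to each cell $Q$, so there are at most $b^{2n/b}$ patterns. Every tripartition $(A_1,A_2,A_3)$ has exactly one pattern, given by $p(Q)_i=|A_i\cap Q|$.

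Fix a pattern $p$. **Sort the cells by type and deal them cyclically into $s$ hands.** Each hand gets $b^3$ cells. The unions of the hands therefore partition $[n]$ into sets $U_1,\dots,U_s$ of size $m$, which depend only on $p$.

Suppose that $r_t$ cells have type $t$. They are consecutive in the sorted order, so each hand gets at most $r_t/s+1$ of them. Thus every tripartition with pattern $p$ and parts of size at most $\nu n$ satisfies, for all $i$ and $j$,
$$|A_i\cap U_j|\le\sum_t t_i\Big(\frac{r_t}s+1\Big)\le\frac{|A_i|}s+b^3\le\Big(\nu+\frac1b\Big)m. \tag{1}$$

Let $T=P_{m,\nu+1/b}$. Identify each $U_j$ with $[m]$, and identify a set $A$ with the tuple $(A\cap U_1,\dots,A\cap U_s)$. Three sets partition $[n]$ exactly when they partition every $U_j$. Hence $T^{\otimes s}$ sums over those tripartitions of $[n]$ with $|A_i\cap U_j|\le(\nu+1/b)m$ for all $i,j$. Give it the inputs
$$f_i^p(A)=\begin{cases}f_i(A)&\text{if }|A|\le\nu n\text{ and }|A\cap Q|=p(Q)_i\text{ for every cell }Q,\\0&\text{otherwise.}\end{cases}$$
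Only terms of $P_{n,\nu}$ with pattern $p$ survive, and by (1) all of them occur. Summing over patterns gives
$$P_{n,\nu}(f_1,f_2,f_3)=\sum_pT^{\otimes s}(f_1^p,f_2^p,f_3^p). \tag{2}$$
This proves the proposition. ∎

The identity uses no subtraction, so it holds over every commutative semiring. It can therefore be combined with any algorithm for Kronecker powers, whether or not that algorithm is based on rank.

## 3. Proof of Theorem 1

We evaluate the right side of (2) by Yates's method [13].

**Constants.** By continuity of $H$, choose $b\ge4$ so large that $\mu=\nu+2/b<\frac12$ and
$$H(\mu)+\frac{2\log_2b}b+\frac1{b^4}<(1+\varepsilon)H(\nu). \tag{3}$$
Put $m=b^4$ and $T=P_{m,\mu}$. Each argument of $T$ has dimension $d\le2^{H(\mu)m}$. By ARC there is a constant $q$ such that $S=T^{\otimes q}$ has rank at most $\rho=(2d)^q$. Fix a decomposition
$$S=\sum_{\ell=1}^{\rho}u_{1\ell}\otimes u_{2\ell}\otimes u_{3\ell}. \tag{4}$$

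**Evaluating powers.** Write an index of $S^{\otimes k}$ as $(a,x)$, where $a$ indexes the first factor. For inputs $g_1,g_2,g_3$, put $g_{i\ell}(x)=\sum_a u_{i\ell}(a)g_i(a,x)$. Then
$$S^{\otimes k}(g_1,g_2,g_3)=\sum_{\ell=1}^{\rho}S^{\otimes(k-1)}(g_{1\ell},g_{2\ell},g_{3\ell}).$$
The number of arithmetic operations satisfies $C(k)\le\rho\, C(k-1)+O(d^{qk})$. Since $\rho>d^q$, we get $C(k)=O(\rho^k)$. So $T^{\otimes s}$ can be evaluated in $O((2d)^s)$ operations whenever $q$ divides $s$.

**The algorithm.** Add fewer than $mq$ new elements to the universe, and to every member of $\mathcal F_1$, so that $n=ms$ with $q\mid s$. This preserves the number of solutions and changes $n$ by a constant. If $n<bmq$, use brute force. Otherwise the families are now $(\nu+1/b)$-bounded.

Apply (2), with $\nu+1/b$ in place of $\nu$, to the indicator functions of the three families. The result is the number of solutions. After sorting the input, each of the $d^s$ entries of each $f_i^p$ takes polynomial time to compute. The total cost is
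$$O^*\big(b^{2n/b}(2d)^{n/m}\big),$$
which by (3) is $O\big(\binom n{\lfloor\nu n\rfloor}^{1+\varepsilon}\big)$.

**Bit cost.** Equation (4) is a system of integer polynomial equations in the entries of the $u_{i\ell}$. It has a solution in a field of characteristic zero, so by the weak Nullstellensatz it has a solution in algebraic numbers. Multiply all entries by a positive integer $N$ that makes them algebraic integers. This multiplies the output by the known factor $N^{3s/q}$.

Now compute in a fixed $\mathbb Z$-basis of the ring generated by these finitely many algebraic integers. (If (4) is rational, this is ordinary integer arithmetic.) Each level of linear combinations adds $O(1)$ bits, and each leaf of the recursion multiplies three numbers. All numbers therefore have $O(n)$ bits, and each operation takes polynomial time. ∎

*Remark.* As in [1], Strassen's original conjecture for tight tensors suffices. The injective weight $w(A)=\sum_{a\in A}2^a$ has constant sum over the three parts of a tripartition, so $T$ is tight. After unused variables are deleted, $T$ is also concise, because any two parts determine the third.

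## 4. Chromatic number and set cover

We need two classical tools, whose proofs we include, and one greedy packing.

A family is *down-closed* if it contains all subsets of its members. For a nonempty down-closed family $\mathcal I$, let $c(X)$ be the least number of members of $\mathcal I$ whose union is $X$, or $\infty$ if there is no such union. When $\mathcal I$ consists of the independent sets of a graph $G$, we have $c(X)=\chi(G[X])$.

**Lemma 3** (trimmed Möbius inversion [2, 3]). *Given a down-closed family $\mathcal D\subseteq2^{[n]}$ and the subfamily $\mathcal I\cap\mathcal D$, one can compute $c(X)$ for all $X\in\mathcal D$ in time $O^*(|\mathcal D|)$.*

*Proof.* Let $a(Y)$ count the members of $\mathcal I$ contained in $Y$. By inclusion–exclusion, the number of $k$-tuples from $\mathcal I$ with union $X$ is
$$\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}a(Y)^k.$$
Both this sum and $a$ are transforms of the form $f\mapsto\sum_{Y\subseteq X}(\pm1)^{|X\setminus Y|}f(Y)$. Such a transform takes $n$ passes: in pass $v$, replace $f(X)$ by $f(X)\pm f(X\setminus\{v\})$ for all $X\ni v$. These passes never leave $\mathcal D$. Do this for $k=0,\dots,n$. ∎

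**Lemma 4** (Byskov, Madsen and Skjernaa [6]). *In an $n$-vertex graph $G$ one can list, in time $O^*(12^{n/4})$, a family $\mathcal B$ of at most $12^{n/4}$ two-colourable vertex sets such that every two-colourable vertex set lies in a member of $\mathcal B$.*

*Proof.* List the unions $I\cup J$, where $I$ is a maximal independent set of $G$ and $J$ is a maximal independent set of $G-I$. These suffice: given independent sets $S_1,S_2$, extend $S_1$ to $I$ and then $S_2\setminus I$ to $J$.

To list maximal independent sets, take a vertex $v$ of minimum degree. Every maximal independent set contains some vertex $u$ of the closed neighbourhood $N[v]$. Branch on $u$, delete $N[u]$, and recurse. There are $g=|N[v]|$ branches, and each deletes at least $g$ vertices.

Suppose that $x>0$ and $\lambda\ge1$ satisfy $gx\le\lambda^g$ for every integer $g\ge1$. Since $gx\lambda^{n-g}\le\lambda^n$, induction gives
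$$\sum_{\text{leaves }I}x^{|I|}\le\lambda^n.$$
Taking $x=1$ and $\lambda=3^{1/3}$ gives at most $3^{n/3}$ leaves, the Moon–Moser bound [8].

We may also take $x=3^{-1/3}$ and $\lambda=(4x)^{1/4}$. Indeed, $\frac54\le\lambda\le\frac43$, so $gx/\lambda^g$ is largest at $g=4$, where it equals 1. The number of pairs $(I,J)$ generated is therefore at most
$$\sum_{\text{leaves }I}3^{(n-|I|)/3}\le3^{n/3}\lambda^n=12^{n/4}.\qquad∎$$

**Lemma 5.** *Let $\nu\ge0.48$. Suppose $[n]$ is partitioned into classes such that any one or two of them contain at most $\nu n$ elements in total. Then the classes can be put into three groups of at most $\nu n$ elements each.*

*Proof.* Order the classes by nonincreasing size. Let the first group be the longest initial run that fits, the second the longest following run that fits, and the third the rest.

If the third group is nonempty, each of the first two has at least two classes. The class that failed to fit in the first group is thus third or later, and has size at most $\nu n/2$. The class that failed to fit in the second is fifth or later, and has size at most $n/5$. So the third group has size at most
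$$n-\Big(\nu n-\frac{\nu n}2\Big)-\Big(\nu n-\frac n5\Big)=\Big(\frac65-\frac{3\nu}2\Big)n\le\nu n.\qquad∎$$

### Proof of Proposition B

Let $G$ have vertex set $V=[n]$, and put $\nu=0.492$. Compute $\mathcal B$ by Lemma 4, and keep only its members of size greater than $\nu n$. Use Lemma 3 to tabulate $c(X)=\chi(G[X])$ on the down-closed family
$$\mathcal D=\{X:|X|\le\nu n\}\ \cup\ \{X:X\subseteq V\setminus B\text{ for some }B\in\mathcal B\}.$$

Colourability with at most one colour is trivial to test. For $2\le k\le n$, we claim that $G$ is $k$-colourable if and only if at least one of the following holds.

1. Some $B\in\mathcal B$ has $c(V\setminus B)\le k-2$.
2. For some nonnegative integers with $k_1+k_2+k_3=k$, the families $\mathcal F_i=\{X:|X|\le\nu n,\ c(X)\le k_i\}$ admit a three-way partition of $V$.

Either condition gives a $k$-colouring. Conversely, take a $k$-colouring. If two classes together have more than $\nu n$ vertices, they lie in some $B\in\mathcal B$. The other $k-2$ classes cover $V\setminus B$, so condition 1 holds. Otherwise Lemma 5 gives condition 2.

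Condition 1 needs only table lookups. Condition 2 needs $O(n^3)$ partitioning instances over all $k$. It remains to list $\mathcal D$ and bound its size.

There are at most $2^{H(\nu)n}$ sets of size at most $\nu n$. The standard inequality $2^{H(1/2-y)}\le2e^{-2y^2}$ gives
$$2^{H(\nu)}\le2e^{-0.000128}<1.999745. \tag{5}$$

Every larger member of $\mathcal D$ arises from some $V\setminus B$, which has fewer than $0.508n$ vertices, by deleting a set $Z$ of fewer than $0.016n$ vertices. For each $B$, the number of such $Z$ is at most
$$\sum_{Z\subseteq V\setminus B}32^{\,0.016n-|Z|}\le\Big(2^{0.08}\,(33/32)^{0.508}\Big)^n<1.074^n.$$
Since $12^{1/4}\cdot1.074<1.9991$, enumerating the pairs $(B,Z)$ lists these members in time $O(1.9991^n)$. The whole reduction therefore takes time $O^*(1.999745^n)$, which is $O(1.99975^n)$. ∎

### Proof of Theorem 2

(a) Solve the instances from Proposition B using Theorem 1. By (5), a sufficiently small $\varepsilon$ gives total time $O(1.99975^n)$.

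(b) Fix a rational $\nu$ with $\max(0.48,2\delta)\le\nu<\frac12$. Let $\mathcal D$ consist of the sets of size at most $\nu n$. Let $\mathcal I\subseteq\mathcal D$ consist of the empty set and all subsets of the input sets. We can list $\mathcal I$ in time $O^*(|\mathcal D|)$ by deleting one element at a time and discarding duplicates. Tabulate $c$ on $\mathcal D$ by Lemma 3.

We may assume that the budget $k$ is at most $n$. A cover by at most $k$ input sets shrinks to a partition into at most $k$ members of $\mathcal I$. Any two of these contain at most $2\delta n\le\nu n$ elements. By Lemma 5, such a cover exists exactly when condition 2 above holds for this $c$ and $\nu$. Since $H(\nu)<1$, Theorem 1 tests that condition in time $O((2-\varepsilon)^n)$ for some $\varepsilon>0$. ∎
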